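\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}{\Large\textbf{Quantum quench dynamics in two dimensions:\\
A linked cluster expansion at a cost set by the thermal entropy}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We study the classical cost of simulating quenches from product states on
the square lattice. Linked cluster expansions reduce this task to the
propagation of pure states on clusters of $N$ spins, which is usually carried
out with $2^N$ amplitudes. As our main result, we prove that time and memory
$\exp[S+O(N^{2/3})]$ suffice, where $S$ is the thermal entropy at the energy of
the initial state. This holds for arbitrary nearest-neighbor interactions and
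all polynomially long times, and it does not assume thermalization. Together
with an expansion in rectangles, which we show to converge at all times, it
yields local observables in the thermodynamic limit at cost
$\exp[4sv^2t^2+o(t^2)]$, with entropy density $s$ and Lieb-Robinson velocity
$v$. For the benchmark quench of the transverse-field Ising model to its
critical field, the base $2$ drops to at most $1.29$. For weak quenches, the
cost becomes polynomial on time scales where the light-cone cost is
exponential.}

\tableofcontents

\section{Introduction}

How an isolated many-body system evolves after a sudden change of its
Hamiltonian is a basic question of nonequilibrium physics \cite{Polkovnikov},
and quantum simulators now address it directly in two dimensions
\cite{Guardado}. Classical reference data for such quenches are hard to obtain.
Tensor networks and neural quantum states can treat large lattices
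\cite{Czarnik,Schmitt} (see \cite{Vovrosh,LongTime} for recent work), but their
accuracy is generally judged from convergence tests rather than from a priori
bounds.

Numerical linked cluster expansions (NLCEs) \cite{Rigol,White} instead combine
exact results for finite clusters. Richter, Heitmann and Steinigeweg \cite{RHS}
showed numerically that rectangular clusters, evaluated by pure-state
propagation, reach competitive times in the two-dimensional transverse-field
Ising model. Rectangles were used independently by Gan and Hazzard \cite{Gan}.
The bottleneck of this approach is the Hilbert-space dimension $2^N$ of the
largest cluster, with $N=28$ in Ref.~\cite{RHS}.

The same bottleneck appears in algorithms with proven accuracy. Lieb-Robinson
bounds \cite{LR,WangHazzard} control finite-size errors \cite{WFH} and reduce
the problem to a cluster that covers the light cone. A cluster expansion due to
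Wild and Alhambra \cite{Wild} has a cost that is polynomial in the inverse error
$1/\varepsilon$, but doubly exponential in the time $t$. The best general bound
that we know of is due to McDonough, Yin, Lucas and Zhang \cite{McDonough}. In
two dimensions it reads
\begin{equation}\label{eq:previous}
 \ln(\text{cost})=O\big(T^2+T\ln\varepsilon^{-1}\big),\qquad T=2+Jt,
\end{equation}
where $J$ is the interaction strength. Again, the exponent counts the spins in
the largest cluster. Subexponential algorithms have recently been found for
equilibrium properties, with real-time dynamics left open \cite{Equilibrium}.

In this paper, we show that the number of spins in these exponents can be
replaced by their thermal entropy. We propagate the state in a basis of products
of block eigenstates, truncated in energy, and prove that this basis is both
accurate and of size $e^{S+o(N)}$ (Theorem~\ref{thm:cluster}). In the
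thermodynamic limit, the exponent in Eq.~\eqref{eq:previous} is thereby
multiplied by $s+O(T^{-1/2})$, uniformly in $\varepsilon$
(Theorem~\ref{thm:lattice}). We bound the entropy density $s$ explicitly for all
square-lattice quenches of Ref.~\cite{RHS}. It tends to zero for weak quenches,
where we also obtain a polynomial cost up to parametrically long times
(Theorem~\ref{thm:weak}). All results are analytical.

Several ingredients have precedents. Energy truncation is an established
numerical method for quenches \cite{Rakovszky,Robinson}, and a truncated space
of thermal size was used in Ref.~\cite{GarciaPintos} to bound equilibration
times. Our error estimate follows the comparison of coupled and decoupled
energies by Arad, Kuwahara and Landau \cite{AKL}, and uses the known
concentration of the energy in product states \cite{Anshu,Kuwahara}. Low-energy
structure has also been exploited in quantum algorithms \cite{Somma,Entropy}. To
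our knowledge, a classical algorithm for quench dynamics whose exponent is the
thermal entropy has not been given before.

Section~\ref{sec:model} fixes the setting and Sec.~\ref{sec:method} describes
the method. The theorems are stated and proved in Sec.~\ref{sec:results}, and
Sec.~\ref{sec:conclusion} concludes. The appendices prove the auxiliary
estimates.

\section{Models, observables, and initial states}\label{sec:model}

A cluster is a set of $N$ sites of the square lattice, with a spin $1/2$ on each
site and open boundaries. Its Hamiltonian is
\begin{equation}\label{eq:H}
 H=\sum_{\langle i,j\rangle}h_{ij}+\sum_j h_j,\qquad
 \|h_{ij}\|\le J,\quad \|h_j\|\le gJ,
\end{equation}
where the first sum runs over nearest neighbors and $g>0$. The terms that act on
a given site have total norm at most $\Gamma=(4+g)J$. The initial state is a
product state $\ket{\psi}=\bigotimes_j\ket{\phi_j}$ with energy
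$E=\bra{\psi}H\ket{\psi}$, and $\ket{\psi(t)}=e^{-iHt}\ket{\psi}$. We consider
single-site observables $A_j$ with $\|A_j\|\le1$.

For real $\beta$, we define
\begin{equation}\label{eq:S}
 S_\beta=\beta E+\ln\Tr e^{-\beta H},\qquad S=\inf_\beta S_\beta .
\end{equation}
At a minimizing $\beta$, the Gibbs state has energy $E$ and von Neumann entropy
$S$. We have $S\le S_0=N\ln2$, and Jensen's inequality gives $S_\beta\ge0$.

For statements about the infinite lattice, we take $H$, $\ket\psi$ and $A_j$ to
be translation invariant. Let $u$ be the initial energy per site, and let
$f(\beta)$ be the limit of $N^{-1}\ln\Tr e^{-\beta H}$ on large rectangles
\cite{Ruelle}. The densities corresponding to Eq.~\eqref{eq:S} are
\begin{equation}
 s_\beta=\beta u+f(\beta)\ge0,\qquad s=\inf_\beta s_\beta .
\end{equation}
We write $\langle A(t)\rangle$ for the thermodynamic limit of the site-averaged
expectation value. By the Lieb-Robinson bound, it equals the limit of the
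expectation value at a fixed bulk site.

Our main example is the transverse-field Ising model,
\begin{equation}\label{eq:TFIM}
 h_{ij}=-J\sigma_i^z\sigma_j^z,\qquad h_j=-gJ\sigma_j^x,
\end{equation}
with critical field $g_c\approx3.044$. As in Ref.~\cite{RHS}, it is started from
the state $\ket{\uparrow}$ polarized along $z$, for which $u=-2J$, or from the
state $\ket{\rightarrow}$ polarized along $x$, for which $u=-gJ$.

By \emph{cost} we mean the number of arithmetic operations, which also bounds
the memory. The diagonalization of a $d\times d$ matrix is counted as $O(d^3)$
operations.

\section{Numerical approach}\label{sec:method}

\subsection{Linked cluster expansion in rectangles}\label{sec:NLCE}

Let $F(x,y)=\sum_j\langle A_j(t)\rangle$ be evaluated on an $x\times y$
rectangle, with $F=0$ if $x\le0$ or $y\le0$. The weights $W$ of the rectangle
expansion \cite{Enting,Dusuel,RHS} are defined by
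\begin{equation}\label{eq:weights}
 F(x,y)=\sum_{x'=1}^{x}\sum_{y'=1}^{y}(x-x'+1)(y-y'+1)\,W(x',y').
\end{equation}
Equivalently, $W=\nabla_x^2\nabla_y^2F$ with backward differences $\nabla$. If we
keep all rectangles with both sides at most $L$, the sum telescopes to four
terms,
\begin{equation}\label{eq:four}
 \sum_{x,y\le L}W(x,y)=F(L,L)-F(L-1,L)-F(L,L-1)+F(L-1,L-1).
\end{equation}
We use this ordering, rather than the ordering by area of Ref.~\cite{RHS},
because only nearly square clusters remain. Their entropy per site approaches
the bulk value.

We call a velocity $v$ \emph{admissible} if there are constants $a,c_0>0$ with
the following property. In any rectangle, the deletion of an outer row or column
of $n$ sites, at distance $r\ge1$ from site $j$, changes
$\langle A_j(t)\rangle$ by at most
\begin{equation}\label{eq:LR}
 c_0\,n\,e^{-a(r-vt)} .
\end{equation}
Appendix~\ref{app:weights} shows that $v=12eJ$ is always admissible, and that
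$v=8egJ$ is admissible for the Ising model, in both cases with $a=1$ and
$c_0=23$. Any sharper velocity, such as those studied in
Ref.~\cite{WangHazzard}, can be used below if it satisfies Eq.~\eqref{eq:LR}.
The appendix also proves the following statement.

\begin{lemma}\label{lem:rect}
For every $t\ge0$, the series $\sum_{x,y}W(x,y)$ converges absolutely to
$\langle A(t)\rangle$. For admissible $v$ and $L\ge1$,
\begin{equation}\label{eq:tail}
 \sum_{\max(x,y)>L}|W(x,y)|\le c_1L^4e^{-a(L/2-vt)},
\end{equation}
where $c_1$ depends only on $a$ and $c_0$.
\end{lemma}

An error $\varepsilon/2$ is therefore reached with
\begin{equation}\label{eq:L}
 L=2vt+O\big(\ln[(2+vt)/\varepsilon]\big).
\end{equation}
The same estimate covers the expansion in all rectangles with up to $L^2$ sites.
In the full Hilbert space, both versions cost $2^{L^2}$ up to polynomial factors.

\subsection{Pure-state propagation in a truncated block basis}\label{sec:prop}

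Energy conservation confines $\ket{\psi(t)}$ to about $e^S$ eigenstates of $H$.
This alone is of no help, because the eigenstates are not available. We
therefore use the eigenstates of small blocks. Given an error tolerance
$0<\delta\le1/2$, the method has three steps.

First, we cut the cluster along a grid of $\ell\times\ell$ squares, with
$\ell=\lceil N^{1/3}\rceil$. Every bond is cut by exactly one of the $\ell$
diagonal translates of the grid, so some translate cuts at most $2N/\ell$ bonds.
We choose such a translate and write $H=H_0+V$, where $V$ contains the cut
bonds. With $w$ equal to $J$ times their number,
\begin{equation}\label{eq:w}
 \|V\|\le w\le2JN^{2/3}.
\end{equation}
Diagonalizing each block gives an eigenbasis of $H_0$ that consists of products
of block eigenstates.

Second, we keep the basis states whose $H_0$ energy is at most
\begin{equation}\label{eq:kappa}
 \kappa=E+2w+16\,\Gamma\sqrt{N\lambda},\qquad
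 \lambda=\ln\frac{2+4NJt}{\delta}.
\end{equation}
Let $P$ be the projector onto these states, $D=\Tr P$ their number, and $Q=1-P$.

Third, we compute
\begin{equation}\label{eq:phi}
 \ket{\varphi(t)}=e^{-iPHPt}P\ket{\psi}
\end{equation}
by the Chebyshev method \cite{TalEzer}, storing only the $D$ retained amplitudes.

The method works because the discarded weight is small at \emph{all} times.

\begin{lemma}\label{lem:leak}
For any $\lambda>0$ and $\kappa=E+2w+16\,\Gamma\sqrt{N\lambda}$, we have
$\|Q\ket{\psi(t')}\|\le e^{-\lambda}$ for all real $t'$.
\end{lemma}

The proof is given in Appendix~\ref{app:trunc}. The three steps above are suited
to $\beta\ge0$. For $\beta<0$ they are applied to $-H$, with $t$ replaced by
$-t$. Apart from this sign, the method needs no knowledge of the temperature.

\section{Results}\label{sec:results}

\subsection{Finite clusters}

We begin with the main result, which does not require translation invariance.

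\begin{theorem}\label{thm:cluster}
Fix $g$ and a real number $\beta$. For every cluster of $N$ sites, every
Hamiltonian \eqref{eq:H}, every product state, and all $t\ge0$ and
$0<\delta\le1/2$, the method of Sec.~\ref{sec:prop} yields $\ket{\psi(t)}$ up to
an error $\delta$ in norm, and all $\langle A_j(t)\rangle$ up to an error
$3\delta$. Its cost is at most
\begin{equation}\label{eq:cost}
 (1+Jt)\,\exp\Big[S_\beta+O\big(N^{2/3}+\sqrt{N\lambda}\big)\Big],
\end{equation}
where the implied constant depends only on $g$ and $\beta J$.
\end{theorem}

In particular, the cost is $\exp[S_\beta+O(N^{2/3})]$ whenever $Jt$ and
$1/\delta$ are polynomial in $N$.

\begin{proof}
We may assume $\beta\ge0$.

\emph{Error.} The projected exact state satisfies
\[
 i\partial_tP\ket{\psi(t)}=PHP\ket{\psi(t)}+PVQ\ket{\psi(t)},
\]
since $PH_0Q=0$. It agrees with $\ket{\varphi(t)}$ at $t=0$. Duhamel's formula
therefore gives
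\begin{equation}\label{eq:duhamel}
 \big\|\ket{\psi(t)}-\ket{\varphi(t)}\big\|
 \le(1+\|V\|\,|t|)\,\sup_{t'}\|Q\ket{\psi(t')}\| .
\end{equation}
By Lemma~\ref{lem:leak} and Eqs.~\eqref{eq:w} and \eqref{eq:kappa}, the
right-hand side is at most $\delta/2$.

\emph{Dimension.} The projector obeys $P\le e^{\beta(\kappa-H_0)}$. Moreover, the
ordered eigenvalues of $H$ and $H_0$ differ by at most $w$. Hence
$D\le e^{\beta(\kappa+w)}\Tr e^{-\beta H}$, that is,
\begin{equation}\label{eq:D}
 \ln D\le S_\beta+\beta\big(6JN^{2/3}+16\,\Gamma\sqrt{N\lambda}\big).
\end{equation}

\emph{Construction of the basis.} Diagonalizing all blocks costs
$O(N8^{\ell^2})$. We list the retained states by a depth-first search that fixes
the level of one block after another. A partial assignment is continued only if
its energy, plus the ground-state energies of the remaining blocks, is at most
$\kappa$. Every continued assignment then extends to a retained state. Thus at
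most $ND+1$ assignments are continued, and each has at most $2^{\ell^2}$
extensions to test. The list is produced in lexicographic order, so any state
can be located by binary search in $O(N^2)$ operations. The amplitudes of
$P\ket\psi$ are products of block overlaps.

\emph{Propagation.} In this basis, $H_0$ is diagonal. A cut bond acts on two
blocks and has at most $4^{\ell^2}$ nonzero elements per column. Each element is
obtained from the block eigenvectors in $e^{O(\ell^2)}$ operations. One
multiplication by $PHP$ therefore costs $De^{O(N^{2/3})}$, and so does the
evaluation of all $\langle A_j\rangle$.

We have $\|PHP\|\le\Gamma N$, and we divide the evolution into
$m=1+\lfloor\Gamma N|t|\rfloor$ equal steps. In each step, the $k$th Chebyshev
coefficient is twice a Bessel function of argument at most one, up to a phase.
Its modulus is thus at most $2^{1-k}/k!$. An expansion of order
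$O(\ln(m/\delta))=O(\lambda)$ has error at most $\delta/(4m)$ per step, and the
accumulated error is at most $e^{\delta/4}-1\le\delta/2$. In total,
$O(m\lambda)$ multiplications are needed. Together with Eq.~\eqref{eq:D}, this
proves Eq.~\eqref{eq:cost}. Finally, a norm error $\delta$ changes an
expectation value by at most $\delta(2+\delta)\le3\delta$.
\end{proof}

The coefficient of the entropy in Eq.~\eqref{eq:cost} cannot be lowered without
improving on $2^n$ for \emph{arbitrary} systems of $n$ spins. Indeed, suppose
that for some fixed $0<\eta,\sigma<1$ an algorithm achieves the cost
$\exp[(1-\eta)S+o(N)]$ at polynomial times whenever $S\le\sigma N$. Take any
problem on $n$ spins, divide its Hamiltonian by $n$, and multiply $t$ by $n$.
Add uncoupled spins, each in the ground state of a field of strength $gJ$, until
$N=\lceil n/\sigma\rceil$. Then
\[
 S_\beta\le n\ln2+2\beta\Gamma+N\ln(1+e^{-2\beta gJ}),
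\]
and $\beta J=\sqrt n$ gives $S\le n\ln2+o(n)$. The algorithm would thus solve the
original problem at cost $2^{(1-\eta)n+o(n)}$.

\subsection{Infinite square lattice}

Let us now insert Theorem~\ref{thm:cluster} into a linked cluster expansion.
Recall that $T=2+Jt$.

\begin{theorem}\label{thm:lattice}
Consider a translation-invariant quench and fix a real number $\beta$.

(a) For fixed $\varepsilon>0$ and any admissible velocity $v$, the rectangle
expansion yields $\langle A(t)\rangle$ up to an error $\varepsilon$ with
\begin{equation}\label{eq:costa}
 \ln(\mathrm{cost})\le4s_\beta v^2t^2+O(T^{4/3}).
\end{equation}
Consequently, $\ln(\mathrm{cost})\le4sv^2t^2+o(t^2)$ as $t\to\infty$.

(b) For all $t\ge0$ and $0<\varepsilon\le1/2$, there is a cluster size
$N_*=O(T^2+T\ln\varepsilon^{-1})$, independent of $g$ and $\beta$, such that
$\langle A(t)\rangle$ can be computed up to an error $\varepsilon$ with
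\begin{equation}\label{eq:costb}
 \ln(\mathrm{cost})\le\big[s_\beta+O(T^{-1/2})\big]N_* .
\end{equation}
The implied constant in Eq.~\eqref{eq:costb} depends only on $g$ and $\beta J$.
\end{theorem}

\begin{proof}
Adding a bond changes $\ln\Tr e^{-\beta H}$ by at most $|\beta|J$. Tile a large
rectangle with copies of an $x\times y$ rectangle. There are at most $x+y$
connecting bonds per copy, so the small rectangle satisfies
$\ln\Tr e^{-\beta H}\le xyf(\beta)+|\beta|J(x+y)$. Since also
$|E-uxy|\le J(x+y)$, we find
\begin{equation}\label{eq:Srect}
 S_\beta\le s_\beta\,xy+2|\beta|J(x+y).
\end{equation}

For (a), choose $L$ as in Eq.~\eqref{eq:L}. Evaluate the four terms in
Eq.~\eqref{eq:four} with $\delta=\varepsilon/(24L^2)$, so that their combined
error is at most $\varepsilon/2$. Then $\lambda=O(\ln T)$, and
Theorem~\ref{thm:cluster} with Eq.~\eqref{eq:Srect} gives
$\ln(\text{cost})\le s_\beta L^2+O(T^{4/3})$. Inserting $L=2vt+O(\ln T)$ proves
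Eq.~\eqref{eq:costa}. The last claim follows by letting $s_\beta$ approach $s$.

For (b), we use an expansion in unions of square boxes, as proposed in
Ref.~\cite{McDonough}. Appendix~\ref{app:boxes} derives it in the following form.
There are a box side $\rho$ with $T\le\rho=O(T)$ and an integer
$M_*=O(1+T^{-1}\ln\varepsilon^{-1})$, with $TM_*\ge\ln\varepsilon^{-1}$, such
that $\langle A(t)\rangle$ is within $\varepsilon/2$ of a signed sum of at most
$2\cdot32^{M_*}$ single-site expectation values. Each of these is taken on a
union of at most $M_*$ boxes. Put $N_*=\rho^2M_*$.

Apply Eq.~\eqref{eq:Srect} to each box and restore the at most $2\rho$
connecting bonds per box. Every cluster in the sum then obeys
\[
 S_\beta\le M_*\big(s_\beta\rho^2+8|\beta|J\rho\big)
 =\big[s_\beta+O(T^{-1})\big]N_* .
\]
We choose $\delta=\varepsilon\,32^{-M_*}/12$, which gives
$\lambda=O(TM_*)=O(N_*/T)$. Hence $\sqrt{N_*\lambda}=O(N_*T^{-1/2})$. Also
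$N_*^{2/3}\le N_*T^{-2/3}$, and the clusters can be listed at cost
$e^{O(M_*)}=e^{O(N_*/T^2)}$. Theorem~\ref{thm:cluster} now yields
Eq.~\eqref{eq:costb}.
\end{proof}

Part (b) multiplies the exponent of Eq.~\eqref{eq:previous} by
$s_\beta+O(T^{-1/2})$ at every precision. Part (a) can be read as a statement
about time scales. For a large budget $\mathcal C$ and $s>0$, convergence is
guaranteed up to
\begin{equation}\label{eq:tmax}
 t=\frac{1-o(1)}{2v}\sqrt{\frac{\ln\mathcal C}{s}} .
\end{equation}
Propagation in the full Hilbert space gives the same formula with $\ln2$ in
place of $s$. Thus the accessible cluster size grows by the factor $\ln2/s$, and
the guaranteed time by the square root of this factor. Neither factor depends on
the quality of the estimate for $v$.

\subsection{Transverse-field Ising model}

Although $s$ is not known exactly for the model \eqref{eq:TFIM}, it can be
bounded in closed form. Put $b=\beta J\ge0$. The Golden-Thompson inequality
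$\Tr e^{B_1+B_2}\le\Tr e^{B_1}e^{B_2}$ for Hermitian $B_1,B_2$
\cite{Golden,Thompson} separates the field from the bonds. In the $\sigma^z$
basis, all diagonal elements of $\exp(bg\sum_j\sigma_j^x)$ equal $\cosh^N(bg)$.
Therefore
\begin{equation}\label{eq:GT}
 s\le s_\beta\le b\,u/J+\ln\cosh(bg)+f_{\rm I}(b),
\end{equation}
where $f_{\rm I}$ belongs to the classical Ising model. Onsager's solution
\cite{Onsager} reads
\[
 f_{\rm I}(b)=\ln(2\cosh2b)+\int_{[0,2\pi]^2}\frac{d^2k}{8\pi^2}
 \ln\big[1-q(\cos k_1+\cos k_2)\big],\qquad q=\frac{\sinh2b}{\cosh^22b}.
\]
Expanding the logarithm gives
\begin{equation}\label{eq:Onsager}
 f_{\rm I}(b)=\ln(2\cosh2b)-\sum_{n\ge1}\binom{2n}{n}^2\frac{q^{2n}}{4^{n+1}n}
 \le\ln(2\cosh2b)-\frac{q^2}{4}-\frac{9q^4}{32}-\frac{25q^6}{48}.
\end{equation}
At $b_c=\frac12\ln(1+\sqrt2)$, the exact value is
$f_{\rm I}=\frac12\ln2+2G/\pi$, with Catalan's constant $G$.

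The right-hand side of Eq.~\eqref{eq:GT} is $\ln2+bu/J+O(b^2)$. Since $u<0$ for
both polarized states, the exponent is strictly smaller than that of the full
Hilbert space for every $g>0$. Table~\ref{tab} evaluates the bound for the six
square-lattice quenches of Ref.~\cite{RHS}. For the quench from
$\ket\rightarrow$ to the critical field, also studied in
Refs.~\cite{Czarnik,Schmitt}, the cost $2^N$ is replaced by $1.29^{N+o(N)}$. The
gain is small in the last two rows of the table, where the initial energy
corresponds to a high temperature.

\begin{table}[tb]
\centering
\begin{tabular}{ccccccc}
\hline
state & $g$ & $b$ & $s\le$ & $e^s\le$ & $\ln2/s\ge$ & $\sqrt{\ln2/s}\ge$\\
\hline
$\ket\rightarrow$ & $2g_c$    & $0.25$ & $0.115$ & $1.13$ & $6.02$ & $2.45$\\
$\ket\uparrow$    & $1$       & $b_c$  & $0.143$ & $1.16$ & $4.84$ & $2.20$\\
$\ket\rightarrow$ & $g_c$     & $0.3$  & $0.252$ & $1.29$ & $2.75$ & $1.65$\\
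$\ket\rightarrow$ & $1$       & $0.3$  & $0.541$ & $1.72$ & $1.28$ & $1.13$\\
$\ket\uparrow$    & $2.63g_c$ & $0.03$ & $0.663$ & $1.95$ & $1.04$ & $1.02$\\
$\ket\rightarrow$ & $0.1g_c$  & $0.1$  & $0.674$ & $1.97$ & $1.02$ & $1.01$\\
\hline
\end{tabular}
\caption{Bounds obtained by inserting the listed $b$ into Eqs.~\eqref{eq:GT} and
\eqref{eq:Onsager}, with $g_c=3.044$. The second row uses the exact value of
$f_{\rm I}(b_c)$. The last three columns give the base of the exponential cost
and the asymptotic gains in cluster size and in guaranteed time.}
\label{tab}
\end{table}

\subsection{Weak quenches}

Finally, consider $\ket\uparrow$ with $g\le1/2$ or $\ket\rightarrow$ with
$g\ge2$, and let $\gamma=\min(g,1/g)$ measure the strength of the quench. Using
$f_{\rm I}\le\ln(2\cosh2b)$ in Eq.~\eqref{eq:GT}, we obtain
$s\le e^{-4b}+b^2g^2/2$ in the first case and $s\le e^{-2bg}+2b^2$ in the
second. The respective choices $b=\frac12\ln(1/g)$ and $b=(\ln g)/g$ give
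\begin{equation}
 s\le\gamma^2(1+2\ln^2\gamma).
\end{equation}
The gain in Eq.~\eqref{eq:tmax} is thus unbounded as $\gamma\to0$.

In this regime, the blocks and their overhead $e^{O(N^{2/3})}$ can be avoided.
Let $K$ count the antiparallel bonds in the first case, and the spins pointing
along $-x$ in the second. We then simply keep all configurations with $K\le k$.
This is the familiar picture of a dilute gas of excitations, for which we can
give an error bound.

\begin{theorem}\label{thm:weak}
Fix $0<\alpha<1$ and $p>0$. For the two weak quenches above,
$\langle A(t)\rangle$ can be computed up to an error $\gamma^p$ at a cost
polynomial in $1/\gamma$, provided that $Jt\le g^{-1-\alpha}$ for $\ket\uparrow$,
or $Jt\le g^{\alpha}$ for $\ket\rightarrow$.
\end{theorem}

\begin{proof}
It suffices to treat small $\gamma$. Use $v=8egJ$ for $\ket\uparrow$ and $v=12eJ$
for $\ket\rightarrow$. In both cases $vt=O(\gamma^{-\alpha})$. By
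Eq.~\eqref{eq:L}, the four rectangles in Eq.~\eqref{eq:four} have
$N=O(\gamma^{-2\alpha})$ sites, so that $\gamma^2N=O(\gamma^{2-2\alpha})$. We may
take $L\ge3$.

Let $Q_k$ project onto $K>k$. Appendix~\ref{app:weak} shows that
\begin{equation}\label{eq:poisson}
 \|Q_k\ket{\psi(t')}\|\le z^{-k/32}\exp(2\gamma^2Nz)
 \qquad\text{for all } z\ge1 \text{ and real } t'.
\end{equation}
For $z=1/(\gamma^2N)$, the right-hand side is $e^2(\gamma^2N)^{k/32}$.
Equation~\eqref{eq:duhamel} applies with $V$ equal to the part of $H$ that does
not commute with $K$, and its prefactor is polynomial in $1/\gamma$. A constant
$k=k(\alpha,p)$ therefore makes the truncation error at most $\gamma^p/(48L^2)$.

On a rectangle, the set of antiparallel bonds fixes a configuration up to a
global flip. In both cases there are thus at most $2(2N+1)^k$ retained states,
and they can be listed in polynomial time. The Chebyshev propagation to the same
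accuracy also takes polynomially many operations. The total error is then at
most $\gamma^p$, as in the proof of Theorem~\ref{thm:lattice}(a).
\end{proof}

At the longest of these times, the light cone contains of order
$\gamma^{-2\alpha}$ spins. Propagating them in the full Hilbert space, as in
Ref.~\cite{RHS} and in the algorithms based on Lieb-Robinson bounds, has a cost
exponential in $\gamma^{-2\alpha}$.

\section{Conclusion}\label{sec:conclusion}

We have shown that a quench from a product state can be simulated classically at
a cost whose exponent is the thermal entropy of the cluster. Combined with linked
cluster expansions, this reduces the exponent of the known rigorous bounds for
two-dimensional dynamics by a factor proportional to the entropy density. For the
transverse-field Ising model, the rectangle expansion of Ref.~\cite{RHS}
converges at all times, and its asymptotic cost decreases for every quench from
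the two polarized states. For weak quenches, the cost decreases from exponential
to polynomial over a parametrically long time window.

The results have clear limits. For a fixed quench with $s>0$, our bound remains
exponential in $t^2$. The constants in the correction $O(N^{2/3})$ are large, and
we have performed no simulations. We therefore make no claim about running times
at $N\approx30$, or in comparison with variational methods. It would be useful to
test how far the cutoff $\kappa$ can be lowered in practice. Other natural
questions are whether additional conserved charges allow $S$ to be replaced by
the entropy of a generalized Gibbs ensemble, and whether the velocity $v$ can
also be made to depend on the energy of the state.

\appendix

\section{Accuracy of the truncation}\label{app:trunc}

We use two elementary facts. First, if a nonzero vector satisfies
$\partial_\tau\ket\chi=\mathcal G\ket\chi$, then
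$\partial_\tau\ln\|\chi\|=\mathrm{Re}\langle\mathcal G\rangle$. Here the
expectation value is taken in the normalized state. Second, suppose that $\Pi$ is
a projector with $\Pi B\Pi=0$ and $1-\Pi\le K$. Writing
$B=(1-\Pi)B+\Pi B(1-\Pi)$ shows that, in every state,
\begin{equation}\label{eq:elem}
 |\langle B\rangle|\le2\|B\|\sqrt{\langle K\rangle}.
\end{equation}

\paragraph{Energy of a product state.}
We give a short proof of the concentration bound
\begin{equation}\label{eq:conc}
 \big\|e^{\mu(H-E)}\ket\psi\big\|\le e^{60\mu^2\Gamma^2N},\qquad\mu>0 .
\end{equation}
Bounds of this type go back to Refs.~\cite{Anshu,Kuwahara}. Let
$n_j=1-\ket{\phi_j}\bra{\phi_j}$ and $n=\sum_jn_j$. For $0\le\tau\le\mu$, define
\[
 \ket{\chi(\tau)}=e^{\theta n}e^{\tau(H-E)}\ket\psi,\qquad
 \theta=\tfrac12(1-\tau/\mu).
\]
Since $n\ket\psi=0$, this vector interpolates between $\ket\psi$ and
$e^{\mu(H-E)}\ket\psi$. Its generator is
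\[
 \mathcal G=-\frac{n}{2\mu}+\sum_XB_X,\qquad
 B_X=e^{\theta n_X}\big(h_X-\bra\psi h_X\ket\psi\big)e^{-\theta n_X},
\]
where $X$ runs over sites and bonds, and $n_X=\sum_{j\in X}n_j$.

The spectrum of $n_X$ lies in $\{0,1,2\}$ and $\theta\le1/2$, so
$\|B_X\|\le2e\|h_X\|$. The projector $\Pi_X$ onto $n_X=0$ satisfies
$\Pi_XB_X\Pi_X=0$ and $1-\Pi_X\le n_X$. We also have
$\sum_X\|h_X\|\le\Gamma N$ and $\sum_X\|h_X\|n_X\le\Gamma n$.
Equation~\eqref{eq:elem} and the Cauchy-Schwarz inequality thus give
\[
 \mathrm{Re}\langle\mathcal G\rangle
 \le-\frac{\langle n\rangle}{2\mu}+4e\Gamma\sqrt{N\langle n\rangle}
 \le8e^2\mu\Gamma^2N .
\]
Integration over $\tau$ proves Eq.~\eqref{eq:conc}, because $8e^2<60$.

\paragraph{Effect of the cut bonds.}
Next, following the method of Ref.~\cite{AKL}, we show that
\begin{equation}\label{eq:AKL}
 \big\|e^{\mu H_0}e^{-\mu H}\big\|\le e^{2\mu w},\qquad0\le\mu\le\frac1{8\Gamma}.
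\end{equation}
Expand the $k$-fold commutator of $H_0$ with a bond term $h_{ij}$ into local
terms. The $l$th commutator acts on operators supported on at most $l+1$ sites.
The terms of $H_0$ that overlap such a support have total norm at most
$(l+1)\Gamma$. The $k$-fold commutator therefore has norm at most
$J(2\Gamma)^k(k+1)!$. For $0\le\tau\le1/(8\Gamma)$, it follows that
\[
 \big\|e^{\tau H_0}h_{ij}e^{-\tau H_0}\big\|
 \le J\sum_{k\ge0}(k+1)(2\Gamma\tau)^k=\frac{J}{(1-2\Gamma\tau)^2}\le2J .
\]
The operator $e^{\tau H_0}e^{-\tau H}$ has the generator
$-e^{\tau H_0}Ve^{-\tau H_0}$, whose norm is thus at most $2w$. This proves
Eq.~\eqref{eq:AKL}.

\paragraph{Proof of Lemma~\ref{lem:leak}.}
If $\lambda>N$, then $\kappa>\Gamma N\ge\|H_0\|$ and $Q=0$. Otherwise, put
$\mu=\sqrt{\lambda/N}/(8\Gamma)$ and factorize
\begin{equation}\label{eq:factor}
 Q\ket{\psi(t')}=\big(Qe^{-\mu H_0}\big)\big(e^{\mu H_0}e^{-\mu H}\big)\,
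 e^{-iHt'}\big(e^{\mu H}\ket\psi\big).
\end{equation}
The first factor has norm at most $e^{-\mu\kappa}$, and time enters only through
a unitary. Equations~\eqref{eq:conc} and \eqref{eq:AKL} give
\[
 \ln\|Q\ket{\psi(t')}\|\le-\mu(\kappa-E-2w)+60\mu^2\Gamma^2N
 =-2\lambda+\tfrac{15}{16}\lambda\le-\lambda .\qquad\square
\]

\section{Decay of the cluster weights}\label{app:weights}

\subsection{A path bound}

The following estimate uses the path classification of Chen and Lucas
\cite{ChenLucas}, which was extended to several targets in Ref.~\cite{McDonough}.
We include a derivation of the version that we need.

Write $H$ as a free part plus terms labeled by \emph{letters} $\nu$, and pass to
the interaction picture of the free part. Denote the resulting terms by
$h_\nu(\tau)$, and suppose that $\|h_\nu(\tau)\|\le\bar h$. Suppose also that the
letters form a graph of degree at most $\zeta$, such that distinct nonadjacent
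letters commute at all pairs of times. Let $\tilde A$ be the freely evolved
observable at time $t$. A letter is called a \emph{root} if it may fail to
commute with $\tilde A$.

Let $\mathcal B_1,\dots,\mathcal B_m$ be sets of letters at distance at least
$r\ge1$ from the roots and at least $2r$ from each other. Let $\partial_i$ denote
the difference between keeping and deleting the letters in $\mathcal B_i$. We
claim that the Heisenberg operator $A(t)$ obeys
\begin{equation}\label{eq:paths}
 \|\partial_1\cdots\partial_mA(t)\|
 \le\prod_{i=1}^m|\mathcal B_i|\frac{(2\zeta\bar ht)^r}{r!}
 \le\prod_{i=1}^m|\mathcal B_i|\,e^{2e\zeta\bar ht-r}.
\end{equation}

The Dyson series of $A(t)$ converges absolutely on a finite cluster. It is a sum
over words $\nu_1\cdots\nu_k$ of the terms
\[
 \int_{t>\tau_1>\dots>\tau_k>0}d^k\tau\;
 i^k\big[h_{\nu_k}(\tau_k),\dots[h_{\nu_1}(\tau_1),\tilde A]\dots\big].
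\]
The differences select the words that contain a letter from every
$\mathcal B_i$. In a nonvanishing word, the first occurrence of any letter that
is not a root is preceded by an adjacent letter.

For such a word and each $i$, mark the first letter that lies in $\mathcal B_i$
and call it $\nu_{i,1}$. For $l=1,\dots,r-1$, mark the first letter adjacent to
$\nu_{i,l}$ and call it $\nu_{i,l+1}$. None of these letters is a root, so each
new mark lies strictly earlier in the word. This assigns to the word a unique
chain of $r$ marks for each $i$. There are at most $|\mathcal B_i|\zeta^{r-1}$
choices for the $i$th chain, and different chains involve different letters.

Now fix the chains and the times of all marks. The definition of the marks
imposes only prohibitions. No letter of $\mathcal B_i$ may occur before
$\nu_{i,1}$, and no neighbor of $\nu_{i,l}$ may occur before $\nu_{i,l+1}$. If
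the marks themselves violate these rules, there is no contribution. Otherwise,
the unmarked letters between successive marks are summed freely over an allowed
set. Each such sum is a conjugation by a unitary and preserves the norm. The
marks contribute at most $(2\bar h)^{mr}$, and their times range over a volume
$(t^r/r!)^m$. This proves the first inequality in Eq.~\eqref{eq:paths}. The
second follows from $(ex)^r/r!\le e^{ex}$.

\paragraph{Admissible velocities.}
In general, we take the on-site terms as the free part and the bonds as letters.
Then $\zeta=6$, $\bar h=J$, and the roots are the bonds at site $j$. Deleting an
outer column amounts to deleting the $n$ bonds that attach it. These are at
distance at least $r-1$ from the roots. Equation~\eqref{eq:paths} with $m=1$
gives the bound $ne^{12eJt-r+1}$ for $r\ge2$.

For the Ising model, we may instead take all bonds as the free part and the field
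terms as letters. The evolved field term at a site contains only $\sigma^z$
operators of the neighboring sites. Hence the graph of letters is the lattice
itself, with $\zeta=4$ and $\bar h=gJ$. The roots are $j$ and its neighbors.
Delete the letters in the last two columns of the original rectangle, and those
in the last column of the shortened one. For $r\ge3$, the two resulting
evolutions of $A_j$ coincide. Two applications of Eq.~\eqref{eq:paths} give the
bound $3ne^{8egJt-r+2}$.

For smaller $r$, the trivial bound $2$ suffices. Thus Eq.~\eqref{eq:LR} holds in
both cases with $a=1$ and $c_0=23$.

\subsection{Rectangles}

To prove Lemma~\ref{lem:rect}, let $n=\max(x,y)\ge2$, say $n=x$. The weight
$W=\nabla_x^2\nabla_y^2F$ is an alternating sum over the $16$ ways of deleting a
subset of the four outer rows and columns. For each site $j$, one of the two
outer columns is at distance at least $(n-1)/2$. Group the contributions of $j$
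into eight pairs that differ only by this column. In each pair, either $j$ is
absent from both rectangles, or Eq.~\eqref{eq:LR} applies. Summing over the at
most $n^2$ sites gives
\[
 |W(x,y)|\le8c_0n^3e^{-a[(n-1)/2-vt]}.
\]
There are $2n-1$ rectangles with $\max(x,y)=n$, so summation over $n>L$ yields
Eq.~\eqref{eq:tail}. Finally, dominated convergence in Eq.~\eqref{eq:weights}
shows that $F(L,L)/L^2\to\sum_{x,y}W(x,y)$. \hfill$\square$

\subsection{Unions of boxes}\label{app:boxes}

Tile the lattice with boxes of side $\rho=2r$, and call the box that contains the
observable the central box. For a finite set $\mathcal S$ of boxes that includes
the central one, let $A_{\mathcal S}$ be the expectation value at time $t$ on
their union. Define
\[
 \omega(\mathcal S)=\sum_{\mathcal S'}(-1)^{|\mathcal S\setminus\mathcal S'|}
 A_{\mathcal S'},
\]
where $\mathcal S'\subseteq\mathcal S$ also includes the central box. Then
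$A_{\mathcal S}=\sum_{\mathcal S'}\omega(\mathcal S')$, and $\omega(\mathcal S)$
vanishes unless $\mathcal S$ is connected. A connected set of $M$ boxes is traced
out by a walk of $2(M-1)$ steps from the central box. There are therefore at most
$16^M$ such sets.

Let $M=|\mathcal S|\ge18$. Discard the central $3\times3$ array of boxes, and sort
the rest by the parities of their two coordinates. One class contains
$m\ge(M-9)/4\ge M/8$ boxes, which touch neither each other nor the central box.
Let $\mathcal B_i$ consist of the at most $8r$ bonds leaving the $i$th of these
boxes. These sets satisfy the distance conditions of Eq.~\eqref{eq:paths}.
Moreover, deleting $\mathcal B_i$ has the same effect on the observable as
deleting the box. Thus $\omega(\mathcal S)$ is a sum of at most $2^M$ differences
of order $m$, and
\[
 |\omega(\mathcal S)|\le2^M\xi^{m},\qquad\xi=8r\,e^{12eJt-r}.
\]

Choose the smallest integer $r\ge1$ with $32\,\xi^{1/8}\le e^{-T}$. Then
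$T\le r=O(T)$, and all sets of size $M\ge18$ together contribute at most
$e^{-TM}$. The series $\sum_{\mathcal S}\omega(\mathcal S)$ therefore converges
absolutely, and its sum is $\langle A(t)\rangle$. Truncation at
\[
 M_*=\max\big\{18,\lceil T^{-1}\ln(2/\varepsilon)\rceil\big\}
\]
causes an error of at most $\varepsilon/2$. The truncated series is a signed sum
of at most $\sum_{M\le M_*}32^M\le2\cdot32^{M_*}$ values $A_{\mathcal S'}$, as
used in the proof of Theorem~\ref{thm:lattice}(b).

\section{Number of excitations after a weak quench}\label{app:weak}

We prove Eq.~\eqref{eq:poisson} for a rectangle with at least two sites. Up to a
constant, which we drop, $H=\Delta K+V$ with $K\ket\psi=0$. For $\ket\uparrow$,
we have $\Delta=2J$ and $V$ is the field. For $\ket\rightarrow$, we have
$\Delta=2gJ$ and $V$ is the interaction. In both cases, $V$ consists of at most
$2N$ terms $V_\nu$ of norm $\gamma\Delta/2$.

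Let $K_\nu$ count the antiparallel bonds at the site of $V_\nu$ in the first
case, and the flipped spins on the bond of $V_\nu$ in the second. Then
$K-K_\nu$ commutes with $V_\nu$, the spectrum of $K_\nu$ lies in $\{0,\dots,4\}$,
and $\sum_\nu K_\nu\le4K$. In addition, $V_\nu$ has no matrix elements within the
kernel of $K_\nu$. For $\theta\ge0$, Eq.~\eqref{eq:elem} and the Cauchy-Schwarz
inequality give
\[
 \big|\langle e^{\theta K}Ve^{-\theta K}\rangle\big|
 \le\gamma\Delta e^{4\theta}\sqrt{8N\langle K\rangle}.
\]
Maximizing over $\langle K\rangle$, we find for every $c>0$ that
\begin{equation}\label{eq:second}
 -c\Delta\langle K\rangle+\big|\langle e^{\theta K}Ve^{-\theta K}\rangle\big|
 \le\frac{2\gamma^2N\Delta}{c}\,e^{8\theta}.
\end{equation}

We apply this estimate twice, for $0\le\tau\le\mu$. The vector
$e^{2(\mu-\tau)\Delta K}e^{\tau H}\ket\psi$ has the generator
$-\Delta K+e^{\theta K}Ve^{-\theta K}$, with $\theta=2(\mu-\tau)\Delta$.
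Integrating Eq.~\eqref{eq:second} with $c=1$ gives
\[
 \ln\|e^{\mu H}\ket\psi\|\le\tfrac18\gamma^2Ne^{16\mu\Delta}.
\]
The operator $e^{\tau\Delta K/2}e^{-\tau H}$ has the generator
$-\Delta K/2-e^{\theta K}Ve^{-\theta K}$, with $\theta=\tau\Delta/2$. Integrating
Eq.~\eqref{eq:second} with $c=1/2$ gives
\[
 \ln\|e^{\mu\Delta K/2}e^{-\mu H}\|\le\gamma^2Ne^{4\mu\Delta}.
\]
Now factorize as in Eq.~\eqref{eq:factor}, with $\Delta K/2$ in place of $H_0$.
Since $\|Q_ke^{-\mu\Delta K/2}\|\le e^{-\mu\Delta k/2}$, the substitution
$z=e^{16\mu\Delta}$ yields Eq.~\eqref{eq:poisson}. \hfill$\square$

\end{document}
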